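\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title{On the optimal position of a hole\\ for the first eigenvalue of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.}
Let $\Om$ and $K$ be convex bodies of revolution in $\R^N$ with parallel axes, and let $p\in(1,\infty)$. We study the first Dirichlet eigenvalue of the $p$-Laplacian in $\Om$ with a translate of $K$ removed. We prove that it has at most one local maximum with respect to the position of the hole, and that its derivative along the axis vanishes nowhere else. No smoothness is assumed, and no symmetry in the direction of the axis. The proof exchanges pieces of an eigenfunction and of its translate. We also show that uniqueness fails for $p=1$, which answers a question of Anoop, Bobkov and Sasi. Finally, a related gluing argument gives the Hersch inequality for doubly connected domains for every $p$ and in every dimension.

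\section{Introduction}

Let $N\ge2$ and $p\in(1,\infty)$. For a bounded domain $D\subset\R^N$, the problem
\begin{equation}\label{evp}
-\Delta_pu=\la|u|^{p-2}u\ \text{ in }D,\qquad u=0\ \text{ on }\pa D,
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, has the least eigenvalue
\[
\la_1(D)=\min\Big\{\int_D|\nabla u|^p\dx:\ u\in W_0^{1,p}(D),\ \|u\|_p=1\Big\}.
\]
This article concerns domains with a movable hole. Let $\Om$ be a bounded convex domain and let $K$ be a convex body, that is, a compact convex set with nonempty interior. We put
\[
\A:=\{a\in\R^N:\ K+a\subset\Om\},\qquad \la(a):=\la_1(\Om\setminus(K+a)),
\]
and assume that the open convex set $\A$ is nonempty. The placement problem asks where $\la$ is largest and where it is smallest, see \cite{HKK} and \cite[Section 3.5]{Henrot}. One expects a single best position, and worst positions in which the hole touches $\pa\Om$.

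The case of two balls is well understood. For $p=N=2$, Hersch \cite{Hersch} showed that the concentric position is the best one. For $p=2$, strict monotonicity in the distance between the centres is due to Harrell, Kr\"oger and Kurata \cite{HKK} and to Kesavan \cite{Kesavan}. For general $p$, Chorwadwala and Mahadevan \cite{CM} obtained weak monotonicity, and Anoop, Bobkov and Sasi \cite{ABS} proved that the derivative is strictly negative. Further results of this type can be found in \cite{AA2,BK}.

All these monotonicity results rest on a reflection. They need a hyperplane of symmetry of the hole which cuts off a cap of $\Om$ whose mirror image lies in $\Om$. In general this only confines the best position to a certain region, and gives no information inside that region. For example, it does not decide whether a ball has a single best position in a cone or in a half-ball, even for $p=2$. Our main result settles the problem for all convex bodies of revolution with parallel axes.

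We write $x=(x_1,x')\in\R\times\R^{N-1}$ and call a set \emph{axisymmetric} if it is invariant under all orthogonal maps fixing $e_1$. If $\Om$ and $K$ are axisymmetric, then so is $\A$, and $I:=\{s\in\R: se_1\in\A\}$ is a nonempty open interval. We abbreviate $\la(se_1)$ to $\la(s)$.

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$ and let $\Om$ and $K$ be convex and axisymmetric.
\begin{enumerate}[\rm(i)]
\item The function $\la(s)$ belongs to $C^1(I)$, and there exists $s_0\in\overline I$ such that, for $s\in I$,
\[
\la'(s)>0\ \text{ if } s<s_0\qquad\text{and}\qquad\la'(s)<0\ \text{ if } s>s_0.
\]
\item If $(s,y)\in\A$ and $y\neq0$, then $t\mapsto\la((s,ty))$ is strictly decreasing on $[0,1]$.
\end{enumerate}
In particular, $\la$ has no local minimum in $\A$. If $s_0\in I$, then $s_0e_1$ is the only local maximum point of $\la$ in $\A$, and it is a strict global one. If $s_0\notin I$, then $\la$ has no local maximum in $\A$.
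\end{theorem}

The main point is part (i). To our knowledge it is new even for the Laplacian. For two balls centred at the origin $\la(s)$ is even, so $s_0=0$ and we recover the main theorem of \cite{ABS}. The weak form of (ii) is a standard consequence of polarization \cite{BS}, and strict forms are known under further assumptions \cite{AA2,HKK}. We prove strictness for all $p$ and without smoothness. The axial symmetry is essential for our proof: we do not settle the placement problem for arbitrary convex bodies.

To prove (i), we compare the eigenfunction $u$ for the position $s$ with a multiple $cv$ of its translate $v=u(\cdot-he_1)$. A crossing argument in the meridian half-plane provides a value of $c$ for which $u$ and $cv$ can be exchanged near the hole and kept near the outer boundary. This produces test functions for the positions $s+h$ and $s-h$, with unchanged total energy. Letting $h\to0$, we obtain
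\begin{equation}\label{diffineq}
\la''\le C|\la'|
\end{equation}
locally in $I$, in the sense of distributions. Hence every critical point is a global maximum. An interval of maxima is then excluded by a rigidity lemma. We neither linearize the equation nor use a comparison principle for \eqref{evp}. Exchanging pieces of two solutions is a classical variational device, see, e.g., \cite{Moser}. The forced crossing of paths with interlaced ends is also the source of total positivity for planar networks \cite{Fomin}.

\medskip
Next we turn to the limit $p\to1$. Let $0<R_0<R_1$ and $A_s:=B_{R_1}(0)\setminus\overline{B_{R_0}(se_1)}$. By \cite{KF}, the limit $\Lambda_1(s):=\lim_{p\to1}\la_1(A_s)$ is the Cheeger constant of $A_s$. It was asked in \cite[Section 4]{ABS} whether $\Lambda_1$ is constant near $s=0$. The answer is affirmative, so Theorem \ref{thm:main} does not extend to $p=1$.

\begin{theorem}\label{thm:cheeger}
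There exists $s^*>0$ such that $\Lambda_1(s)=\Lambda_1(0)$ for all $s\in[0,s^*]$.
\end{theorem}

Finally, we let the shapes vary as well. Hersch \cite{Hersch} proved, for $p=N=2$, that the concentric annulus has the largest first eigenvalue among all doubly connected domains with the same area and the same two boundary lengths. His proof splits the domain along the effectless cut of Weinberger \cite{Weinberger}, which is built from the gradient flow of the eigenfunction. For $p=2$ this method has recently been carried over to higher dimensions \cite{AGG,ABGP}. For $p\ne2$ we know of such inequalities only when one boundary component carries the Neumann condition, see, e.g., \cite{AA1}. Gluing two test functions makes the cut unnecessary.

\begin{theorem}\label{thm:hersch}
Let $p\in(1,\infty)$, $0<R_0<R_1$ and $K\subset\Om$. Assume one of the following.
\begin{enumerate}[\rm(a)]
\item $\Om$ is a bounded convex domain with the same perimeter as $B_{R_1}$, and $K$ is a convex body with the same mean width as $B_{R_0}$.
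\item $N=2$, and the domain $\Om$ and the compact set $K$ are bounded by smooth Jordan curves of lengths $2\pi R_1$ and $2\pi R_0$, respectively.
\end{enumerate}
If $|\Om\setminus K|\ge|A_0|$, then $\la_1(\Om\setminus K)\le\la_1(A_0)$. Equality holds only if $\Om\setminus K$ is a translate of $A_0$.
\end{theorem}

\section{Preliminaries}

In this section we describe the exchange of two functions and collect the properties of eigenfunctions used later. A \emph{ring} is a set $D=\Om\setminus K$, where $\Om$ is a bounded convex domain and $K\subset\Om$ is a convex body. It is a connected Lipschitz domain. By an \emph{eigenfunction of $D$} we always mean a positive first eigenfunction of \eqref{evp}, with any normalization, extended by zero to $\R^N$.

\subsection*{Exchange of two functions}

We use the following standard fact. Let $1\le q<\infty$, let $G$ be a bounded open set, and let $F$ be continuous and of class $W^{1,q}$ in a neighbourhood of $\overline G$. Then
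\begin{equation}\label{cut}
F=0\text{ on }\pa G\quad\Longrightarrow\quad F1_G\in W_0^{1,q}(G),\qquad\nabla(F1_G)=1_G\nabla F.
\end{equation}
Indeed, the functions $\operatorname{sgn}(F)(|F|-\varepsilon)^+1_G$ have compact support in $G$ and converge in $W^{1,q}$ as $\varepsilon\to0$.

Let $u,v\in W^{1,p}(\R^N)$ be continuous, nonnegative and compactly supported. Let $G$ be a union of connected components of $\{u\ne v\}$. The \emph{exchange of $u$ and $v$ on $G$} is the pair
\[
w_1:=u-(u-v)1_G,\qquad w_2:=v+(u-v)1_G.
\]
These functions are continuous, and $\{w_1(x),w_2(x)\}=\{u(x),v(x)\}$ for every $x$. By \eqref{cut} they belong to $W^{1,p}(\R^N)$, and
\begin{equation}\label{conserve}
\|w_1\|_p^p+\|w_2\|_p^p=\|u\|_p^p+\|v\|_p^p,\qquad
\|\nabla w_1\|_p^p+\|\nabla w_2\|_p^p=\|\nabla u\|_p^p+\|\nabla v\|_p^p.
\end{equation}
If $w_i$ vanishes outside a bounded open set $D$, then $w_i\in W_0^{1,p}(D)$, again by \eqref{cut}.

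\subsection*{Auxiliary results}

The first proposition lists known facts.

\begin{proposition}\label{prop:known}
Let $u$ be an eigenfunction of a bounded Lipschitz domain $D$.
\begin{enumerate}[\rm(i)]
\item Every minimizer of the Rayleigh quotient on $W_0^{1,p}(D)$ is a multiple of $u$ \cite{Lindqvist}.
\item $u\in C(\R^N)\cap C^1(D)$. Moreover, $|\nabla u|\le Cu$ at all points of $D$ at distance at least $\delta$ from $\pa D$, where $C$ depends only on $N$, $p$, $\delta$ and an upper bound for $\la_1(D)$. This follows from the Harnack inequality and boundary continuity \cite{Trudinger} and the gradient estimate \cite{Tolksdorf}.
\item If $\pa D$ is smooth near $z\in\pa D$, then $u$ is $C^1$ up to the boundary near $z$ \cite{Lieberman}, and $\nabla u(z)\ne0$ \cite{Vazquez}.
\item $|\nabla u|^{p-2}\nabla u\in W^{1,2}_{\rm loc}(D)$ \cite{CiMa}.
\item $u$ is real analytic in $\{x\in D:\nabla u(x)\ne0\}$ \cite{Morrey}.
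\end{enumerate}
\end{proposition}

We call the connected components of $\{x\in D:\nabla u(x)\ne0\}$ the \emph{cells} of $u$. There are at most countably many of them. Two eigenfunctions, possibly of different rings, \emph{share} a set $C$ if $C$ is a cell of both and they coincide on $C$. The idea of part (ii) below comes from Damascelli and Sciunzi \cite{DS}.

\begin{lemma}\label{lem:cells}
Let $u$ be an eigenfunction of a ring $D$.
\begin{enumerate}[\rm(i)]
\item The union of the cells of $u$ is dense in $D$.
\item The closure of every cell meets $\pa D$.
\item Let $w$ be an eigenfunction of a ring $\widetilde D$. If $w=u$ on a nonempty open subset of a cell $C$ of $u$, then $u$ and $w$ share $C$, and $\overline C\cap\pa D=\overline C\cap\pa\widetilde D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=|\nabla u|^{p-2}\nabla u$. Then $\dv X=-\la_1(D)u^{p-1}<0$ in $D$. So $X$ cannot vanish on an open set, which gives (i).

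Suppose that a cell $C$ satisfies $\overline C\subset D$. Then $X=0$ on $\pa C$. By Proposition \ref{prop:known}(iv) and \eqref{cut} we get $\int_C\dv X\dx=0$, which is impossible. This proves (ii).

For (iii), let $V$ be the interior of $\{x\in C:u(x)=w(x)\}$ and let $x\in C\cap\overline V$. Then $w(x)=u(x)>0$, so $x\in\widetilde D$ and $\nabla w(x)=\nabla u(x)\ne0$. Both functions are therefore analytic in a ball centred at $x$, and $x\in V$. Hence $V=C$, and $C$ lies in a cell $\widetilde C$ of $w$. Reversing the roles of $u$ and $w$, we get $\widetilde C=C$. Both sets in the last assertion equal $\{x\in\overline C:u(x)=0\}$.
\end{proof}

The next lemma is known for smooth domains \cite{GS}. We include a proof which needs no smoothness.

\begin{lemma}\label{lem:diff}
The function $\la(s)$ is differentiable and locally Lipschitz on $I$.
\end{lemma}

\begin{proof}
Fix $s\in I$ and let $D=\Om\setminus(K+se_1)$. Take $\chi\in C_c^\infty(\Om)$ equal to $1$ near $K+se_1$. For small $|t|$, the diffeomorphism $\Phi_t(x)=x+t\chi(x)e_1$ maps $D$ onto $\Om\setminus(K+(s+t)e_1)$. For $w\in W_0^{1,p}(D)\setminus\{0\}$, let $\mathcal R_t(w)$ be the Rayleigh quotient of $w\circ\Phi_t^{-1}$. A change of variables and Taylor's formula give
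\[
|\mathcal R_t(w)-\mathcal R_0(w)-tL(w)|\le Ct^2\mathcal R_0(w),\qquad|L(w)|\le C\mathcal R_0(w),
\]
where the functional $L$ is continuous and $C$ is locally uniform in $s$.

Let $w_t$ be the positive minimizer of $\mathcal R_t$ with $\|w_t\|_p=1$. Then $\mathcal R_0(w_t)\to\la(s)$ as $t\to0$. By compactness, uniform convexity and Proposition \ref{prop:known}(i), $w_t\to w_0$ in $W_0^{1,p}(D)$. Since
\[
tL(w_t)-O(t^2)\le\la(s+t)-\la(s)\le tL(w_0)+O(t^2),
\]
the derivative $\la'(s)=L(w_0)$ exists and is locally bounded.
\end{proof}

\section{Main result}

In this section we prove Theorem \ref{thm:main}. Throughout, $\Om$ and $K$ are convex and axisymmetric. We first derive two weak inequalities, and then analyse their equality cases together.

\subsection*{Translations along the axis}

Fix a compact interval $J\subset I$ and $\delta>0$ such that $\dist(K+se_1,\pa\Om)\ge4\delta$ for all $s\in J$. Let $s\in J$ and $0<h<\delta$. Write $K_s=K+se_1$, let $u$ be the eigenfunction of $\Om\setminus K_s$ with $\|u\|_p=1$, and put $v=u(\cdot-he_1)$. Below, the constants $C$ are independent of $s$ and $h$.

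By Proposition \ref{prop:known}(i), $u$ and $v$ depend only on $(x_1,|x'|)$. Consider the four caps
\begin{align*}
P_{\rm in}&:=K_{s+h}\setminus K_s, & P_{\rm out}&:=\Om\setminus(\Om+he_1),\\
Q_{\rm in}&:=K_s\setminus K_{s+h}, & Q_{\rm out}&:=(\Om+he_1)\setminus\Om.
\end{align*}
Since $h<\delta$, we have
\begin{equation}\label{caps}
\{u>0=v\}=P_{\rm in}\cup P_{\rm out},\qquad\{v>0=u\}=Q_{\rm in}\cup Q_{\rm out}.
\end{equation}

Each cap is path-connected. To see this, write
\begin{align*}
K_s&=\{|x'|\le r_K,\ \kappa_-(|x'|)\le x_1\le\kappa_+(|x'|)\},\\
\Om&=\{|x'|<r_\Om,\ \omega_-(|x'|)<x_1<\omega_+(|x'|)\},
\end{align*}
where $\kappa_\pm$ and $\omega_\pm$ are continuous, and put $m=\min\{h,(\omega_+-\omega_-)/2\}$. Every line parallel to $e_1$ meets each cap in an interval. Moreover, $P_{\rm out}$, $Q_{\rm in}$, $P_{\rm in}$ and $Q_{\rm out}$ contain, respectively, the graphs of
\[
\omega_-+m,\qquad\kappa_-,\qquad\kappa_++h,\qquad\omega_++h-m
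\]
over their whole projections onto $\{x_1=0\}$. This proves the claim. These four graphs meet the axis at the points
\begin{equation}\label{order}
\omega_-(0)+h<\kappa_-(0)<\kappa_+(0)+h<\omega_+(0).
\end{equation}
Thus the caps alternate along the axis in the order $P_{\rm out},Q_{\rm in},P_{\rm in},Q_{\rm out}$.

\begin{lemma}\label{lem:separate}
There exists $c>0$ with $|\log c|\le Ch$ such that $P_{\rm in}$ and $P_{\rm out}$ lie in different components of $\{u>cv\}$, while $Q_{\rm in}$ and $Q_{\rm out}$ lie in different components of $\{u<cv\}$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{x:\dist(x,K_s)=2\delta\}$. Every path from an inner cap to an outer cap meets $\Sigma$. For $x\in\Sigma$, the segment $[x-he_1,x]$ lies in $\Om\setminus K_s$, at distance at least $\delta$ from its boundary. By Proposition \ref{prop:known}(ii), the numbers
\[
c_-:=\min_\Sigma\frac uv,\qquad c_+:=\max_\Sigma\frac uv
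\]
satisfy $|\log c_\pm|\le Ch$. Define
\begin{align*}
\mathcal P&:=\{c\in[c_-,c_+]:\ P_{\rm in}\text{ and }P_{\rm out}\text{ are joined by a path in }\{u>cv\}\},\\
\mathcal Q&:=\{c\in[c_-,c_+]:\ Q_{\rm in}\text{ and }Q_{\rm out}\text{ are joined by a path in }\{u<cv\}\}.
\end{align*}
Both sets are relatively open, because paths are compact. Also $c_+\notin\mathcal P$ and $c_-\notin\mathcal Q$, because $\Sigma$ meets neither $\{u>c_+v\}$ nor $\{u<c_-v\}$.

We claim that $\mathcal P\cap\mathcal Q=\emptyset$. Suppose that $c$ belongs to both sets. As the caps are path-connected, the first and third points in \eqref{order} are joined by a path in $\{u>cv\}$. Likewise, the second and fourth are joined by a path in $\{u<cv\}$. Apply the map $x\mapsto(x_1,|x'|)$. We obtain two paths in a closed half-plane whose ends are interlaced on the boundary line. By the Jordan curve theorem they have a common point. At that point $u>cv$ and $u<cv$, which is absurd.

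If $\mathcal P$ and $\mathcal Q$ covered $[c_-,c_+]$, we would have $c_-\in\mathcal P$ and $c_+\in\mathcal Q$. This contradicts the connectedness of $[c_-,c_+]$. Any $c\in[c_-,c_+]\setminus(\mathcal P\cup\mathcal Q)$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:axial}
For $s\in J$ and $0<h<\delta$,
\begin{equation}\label{second}
\la(s+h)+\la(s-h)-2\la(s)\le Ch\,|\la(s+h)-\la(s-h)|.
\end{equation}
If $\la(s-h)=\la(s)=\la(s+h)$, then there exist $c>0$ and eigenfunctions $w_1$ of $\Om\setminus K_{s+h}$ and $w_2$ of $(\Om+he_1)\setminus K_s$ such that $\{w_1,w_2\}=\{u,cv\}$ at every point.
\end{proposition}

\begin{proof}
Take $c$ from Lemma \ref{lem:separate}. Let $G$ be the union of the component of $\{u>cv\}$ containing $P_{\rm in}$ and the component of $\{u<cv\}$ containing $Q_{\rm in}$. Then $G$ contains both inner caps and is disjoint from both outer caps. Let $(w_1,w_2)$ be the exchange of $u$ and $cv$ on $G$.

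Where $u$ and $v$ are both positive, so are $w_1$ and $w_2$. Where both vanish, so do $w_1$ and $w_2$. By \eqref{caps}, the remaining points form the four caps. There $w_1$ vanishes on $P_{\rm in}\cup Q_{\rm out}$, and $w_2$ vanishes on $Q_{\rm in}\cup P_{\rm out}$. Consequently,
\[
w_1\in W_0^{1,p}(\Om\setminus K_{s+h})\setminus\{0\},\qquad w_2\in W_0^{1,p}((\Om+he_1)\setminus K_s)\setminus\{0\}.
\]
The second ring is a translate of $\Om\setminus K_{s-h}$. With $m_i=\|w_i\|_p^p$, the identities \eqref{conserve} give
\begin{equation}\label{mean}
m_1\la(s+h)+m_2\la(s-h)\le\|\nabla w_1\|_p^p+\|\nabla w_2\|_p^p=(m_1+m_2)\la(s).
\end{equation}
This can be rewritten as
\[
\la(s+h)+\la(s-h)-2\la(s)\le\frac{m_2-m_1}{m_1+m_2}\big(\la(s+h)-\la(s-h)\big).
\]
Here $m_1+m_2=1+c^p\ge1$. Since $\|\nabla(u^p)\|_1\le p\la(s)^{1/p}$, we also have
\[
|m_1-m_2|\le\|u^p-c^pv^p\|_1\le\|u^p-v^p\|_1+|1-c^p|\le Ch.
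\]
This proves \eqref{second}. If the three eigenvalues coincide, then \eqref{mean} is an equality. So $w_1$ and $w_2$ minimize the Rayleigh quotients of their rings, and they are eigenfunctions by Proposition \ref{prop:known}(i).
\end{proof}

\subsection*{Translations across the axis}

Let $t\ge0$ and $h>0$ be such that $a=se_1+te_2$ and $a+he_2$ belong to $\A$. Let $\sigma_h$ be the reflection in the hyperplane $\{x_2=t+h/2\}$. Then
\[
\sigma_h(K+a)=K+a+he_2,\qquad\sigma_h\Om=\Om+(2t+h)e_2.
\]
The following lemma is the usual polarization argument \cite{BS}, written as an exchange.

\begin{lemma}\label{lem:across}
We have $\la(a+he_2)\le\la(a)$. Suppose that equality holds, and let $u$ be an eigenfunction of $\Om\setminus(K+a)$. Then there exist eigenfunctions $w_1$ of $\Om\setminus\sigma_h(K+a)$ and $w_2$ of $\sigma_h\Om\setminus(K+a)$ such that $\{w_1,w_2\}=\{u,u\circ\sigma_h\}$ at every point.
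\end{lemma}

\begin{proof}
Put $v=u\circ\sigma_h$ and $H=\{x_2>t+h/2\}$. Let $w_1=\min\{u,v\}$ in $H$ and $w_1=\max\{u,v\}$ outside $H$, and let $w_2=w_1\circ\sigma_h$. Since $u=v$ on $\pa H$, this pair is an exchange of $u$ and $v$. By \eqref{conserve}, $w_1$ has the same Rayleigh quotient as $u$.

It remains to check that $w_1$ vanishes outside $\Om\setminus\sigma_h(K+a)$. In $H$ this is clear. For $x\notin H$ we have
\[
|x_2|\le|(\sigma_hx)_2|,\qquad|x_2-t|\le|(\sigma_hx)_2-t|.
\]
By convexity and symmetry, $x\notin\Om$ implies $\sigma_hx\notin\Om$, and $\sigma_hx\in K+a$ implies $x\in K+a$. In both cases $u(x)=v(x)=0$. The inequality follows, and the equality case follows from Proposition \ref{prop:known}(i).
\end{proof}

\subsection*{Rigidity}

We now show that the exchanged functions cannot be eigenfunctions for a whole interval of values of $h$. The first step is that a cell almost determines the position of any boundary component which it reaches.

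\begin{lemma}\label{lem:finite}
Let $a\in\A$, $K'=K+a$ and $e\in\{e_1,e_2\}$. Let $u$ be an eigenfunction of $D=\Om\setminus K'$, and let $C$ be a cell of $u$.
\begin{enumerate}[\rm(i)]
\item If $\overline C$ meets $\pa K'$, then there are only finitely many $\tau\in\R$ for which $u$ shares $C$ with an eigenfunction of a ring $\Om\setminus(K'+\tau e)$.
\item If $\overline C$ meets $\pa\Om$, then there are only finitely many $\tau\in\R$ for which $u$ shares $C$ with an eigenfunction of a ring $(\Om+\tau e)\setminus K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=K'$ in case (i) and $L=\overline\Om$ in case (ii). Fix $z\in\overline C\cap\pa L$ and put $\ell=z+\R e$. Suppose that $\tau\ne0$ and that $u$ shares $C$ with an eigenfunction $w$ of the corresponding ring. By Lemma \ref{lem:cells}(iii), $z-\tau e\in\pa L$. By convexity, $\ell\cap\pa L$ either has at most two points or is the segment $\ell\cap L$. Discarding at most two values of $\tau$, we may assume that $z-\tau e$ lies in the relative interior $S$ of such a segment. We derive a contradiction.

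The body $L$ is a translate of an axisymmetric convex body. If $e=e_1$, then $S$ lies in the relative interior of a cylindrical part of $\pa L$. If $e=e_2$, then $S$ lies in the relative interior of a flat face orthogonal to $e_1$. In either case $\pa L$ is smooth near every point of $S$.

By Proposition \ref{prop:known}(iii), every point of $S+\tau e$ has a neighbourhood whose intersection with the ring of $w$ lies in a single cell of $w$. This cell is locally constant along $S+\tau e$, and at $z$ it is $C$. Hence $S+\tau e\subset\overline C$. Lemma \ref{lem:cells}(iii) now gives $S+\tau e\subset\pa D$. This connected set contains $z$, so it lies in $\pa L$. Thus $S+\tau e\subset\ell\cap L=\overline S$, which is impossible for $\tau\ne0$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $a=se_1+te_2\in\A$ with $t\ge0$, let $K'=K+a$, and let $u$ be an eigenfunction of $\Om\setminus K'$. Let $(g_h)_{0<h<h_0}$ be either the family of translations by $he_1$ or the family of reflections $\sigma_h$. Assume that $g_hK'\subset\Om$ and $K'\subset g_h\Om$. Then the following statement fails for some $h\in(0,h_0)$:
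\begin{itemize}
\item[$(*)$] there exist $c>0$ and eigenfunctions $w_1$ of $\Om\setminus g_hK'$ and $w_2$ of $g_h\Om\setminus K'$ such that $\{w_1,w_2\}=\{u,c\,u\circ g_h^{-1}\}$ at every point.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $(*)$ holds for all $h$. Call a cell of $u$ \emph{inner} if its closure meets $\pa K'$, and \emph{outer} otherwise. By Lemma \ref{lem:cells}(ii), the closure of an outer cell meets $\pa\Om$. Let $M$ be the union of the interior of $K'$ and the inner cells. Let $M'$ be the union of $\R^N\setminus\overline\Om$ and the outer cells. These open sets do not depend on $h$. The set $M$ is bounded and nonempty, and $M\cup M'$ is dense in $\R^N$ by Lemma \ref{lem:cells}(i).

The sets $g_h^{-1}K'$ and $g_h\Om$ are translates of $K'$ and $\Om$ along $e_1$ or $e_2$, by amounts which depend injectively on $h$. There are countably many cells. By Lemma \ref{lem:finite}, all but countably many $h$ therefore have the following two properties:
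\begin{enumerate}[(1)]
\item $u$ shares no outer cell with an eigenfunction of $g_h\Om\setminus K'$;
\item $u$ shares no inner cell with an eigenfunction of $\Om\setminus g_h^{-1}K'$.
\end{enumerate}
Fix such an $h$, and write $g=g_h$ and $v=c\,u\circ g^{-1}$.

Let $C'$ be an outer cell. If $u\ne w_1$ at some point of $C'$, then $u=w_2$ near that point. This contradicts (1) by Lemma \ref{lem:cells}(iii). So $u$ and $w_1$ share $C'$.

Let $C$ be an inner cell. If $v\ne w_1$ at some point of $gC$, then $v=w_2$ near that point. Thus $u=c^{-1}w_2\circ g$ on an open subset of $C$. Since $c^{-1}w_2\circ g$ is an eigenfunction of $\Om\setminus g^{-1}K'$, this contradicts (2). So $v$ and $w_1$ share $gC$.

In particular, both $C'$ and $gC$ are cells of $w_1$, and they lie in $\Om\setminus gK'$. They are distinct. Indeed, if $C'=gC$, then $\overline{C'}$ contains a point of $\pa(gK')$. This point lies in $\Om$, and by Lemma \ref{lem:cells}(iii) it lies in $\pa(\Om\setminus K')$. Hence it belongs to $\pa K'$, although $C'$ is outer. Therefore $C'\cap gC=\emptyset$.

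Together with $gK'\subset\Om$, this shows that $gM\cap M'=\emptyset$. Since $gM$ is open and $M\cup M'$ is dense, we conclude that
\[
g_h\overline M\subset\overline M\qquad\text{for all but countably many }h\in(0,h_0).
\]
No nontrivial translation maps a nonempty compact set into itself. This is a contradiction if the $g_h$ are translations. If they are reflections, we get the same contradiction by composing two of them.
\end{proof}

We can now prove the main theorem.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}.}
(i) Let $J\subset I$ be a compact interval. By Lemma \ref{lem:diff}, the right-hand side of \eqref{second} is $O(h^2)$. Hence $\la(s)-Cs^2$ is concave on $J$ for large $C$. A differentiable concave function has a continuous derivative, so $\la\in C^1(I)$.

Divide \eqref{second} by $h^2$, integrate against a nonnegative test function, and let $h\to0$. This gives \eqref{diffineq}, that is,
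\begin{equation}\label{gronwall}
\la'(\beta)-\la'(\alpha)\le C\int_\alpha^\beta|\la'(s)|\,{\rm d}s\qquad\text{for all }\alpha<\beta\text{ in }J.
\end{equation}

Suppose that $\la'(s_0)=0$ for some $s_0\in I$. We claim that
\begin{equation}\label{signs}
\la'(s)\ge0\ \text{ for }s<s_0,\qquad\la'(s)\le0\ \text{ for }s>s_0.
\end{equation}
If $\la'(\beta)>0$ for some $\beta>s_0$, let $\alpha$ be the last zero of $\la'$ before $\beta$. By \eqref{gronwall}, $0\le\la'(s)\le C\int_\alpha^s\la'$ on $[\alpha,\beta]$. Gronwall's lemma gives $\la'(\beta)=0$, a contradiction. If $\la'(\alpha)<0$ for some $\alpha<s_0$, let $\beta$ be the first zero of $\la'$ after $\alpha$. Then $|\la'(s)|\le C\int_s^\beta|\la'|$ on $[\alpha,\beta]$, and we reach a contradiction in the same way. This proves \eqref{signs}.

If $\la'$ had two zeros, then by \eqref{signs} $\la$ would be constant between them. Take $s$ strictly between these zeros. Proposition \ref{prop:axial} gives $(*)$ for the translations by $he_1$ and all small $h$, contrary to Lemma \ref{lem:rigid}. So $\la'$ has at most one zero. If it has one, the inequalities in \eqref{signs} are strict. If it has none, it has constant sign, and we take for $s_0$ the appropriate endpoint of $I$.

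(ii) By axial symmetry it suffices to consider $t\mapsto\la(se_1+te_2)$ for $t\ge0$. This function is nonincreasing by Lemma \ref{lem:across}. If it were constant on an interval $[t,t+h_0]$, the same lemma would give $(*)$ for the reflections $\sigma_h$ and all $h\in(0,h_0)$. This contradicts Lemma \ref{lem:rigid}.

By (ii), no point of $\A$ off the axis is a local extremum, and no point on the axis is a local minimum. The remaining assertions follow from (i) and (ii).
\qed

\begin{remark}
The proof of \eqref{diffineq} depends on the axial symmetry through the claim $\mathcal P\cap\mathcal Q=\emptyset$. For general convex bodies the two paths may pass each other, and the argument gives no conclusion.
\end{remark}

\section{Limit case $p=1$}

In this section we prove Theorem \ref{thm:cheeger}. We transport the radial vector field which calibrates the concentric annulus by a volume preserving flow.

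\medskip
\noindent\textbf{Proof of Theorem \ref{thm:cheeger}.}
The ratio of the perimeter of $A_s$ to its volume equals
\[
\eta:=N\,\frac{R_1^{N-1}+R_0^{N-1}}{R_1^N-R_0^N}
\]
for every $s\in[0,R_1-R_0)$. Hence $\Lambda_1(s)\le\eta$. On $A_0$ define
\[
X_0(x)=\varphi(|x|)\frac x{|x|},\qquad\varphi(r)=\frac{\eta r}N-\Big(1+\frac{\eta R_0}N\Big)\Big(\frac{R_0}r\Big)^{N-1}.
\]
Then $\dv X_0=\eta$. The function $\varphi$ increases strictly from $\varphi(R_0)=-1$ to $\varphi(R_1)=1$, so $|X_0|<1$ in $A_0$.

Let $\delta=(R_1-R_0)/4$ and take $\chi\in C_c^\infty(B_{R_1-\delta}(0))$ equal to $1$ on $B_{R_0+2\delta}(0)$. Let $\Phi_s$ be the flow of the divergence free field $\pa_2(x_2\chi)\,e_1-\pa_1(x_2\chi)\,e_2$. For $0\le s<\delta$, it is the translation by $se_1$ on $B_{R_0+\delta}(0)$ and the identity outside $B_{R_1-\delta}(0)$. So it maps $A_0$ onto $A_s$. As $\Phi_s$ preserves volume, the field $X_s=(D\Phi_s\,X_0)\circ\Phi_s^{-1}$ satisfies $\dv X_s=\eta$ in $A_s$.

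The matrix $D\Phi_s$ is the identity outside the compact set $\{R_0+\delta\le|x|\le R_1-\delta\}$. On this set $\max|X_0|<1$, and $D\Phi_s$ tends uniformly to the identity as $s\to0$. Hence there exists $s^*>0$ such that $|X_s|\le1$ in $A_s$ for $s\in[0,s^*]$. For such $s$ and all $w\in C_c^\infty(A_s)$,
\[
\eta\|w\|_p^p=-\int_{A_s}\langle X_s,\nabla|w|^p\rangle\dx\le p\|w\|_p^{p-1}\|\nabla w\|_p.
\]
Thus $\la_1(A_s)\ge(\eta/p)^p$. Letting $p\to1$, we obtain $\Lambda_1(s)=\eta$ on $[0,s^*]$.
\qed

\section{Application to the Hersch inequality}

In this section we prove Theorem \ref{thm:hersch}. As in \cite{Hersch}, we use functions of the distances
\[
d_K(x)=\dist(x,K),\qquad d_\Om(x)=\dist(x,\R^N\setminus\Om).
\]
The new step is to glue them along the set where they agree.

Let $\gamma_N$ be the area of the unit sphere. We need the classical bounds
\begin{equation}\label{parallel}
\mathcal H^{N-1}(\{d_K=t\})\le\gamma_N(R_0+t)^{N-1},\qquad
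\mathcal H^{N-1}(\{d_\Om=t\})\le\gamma_N(R_1-t)^{N-1}
\end{equation}
for almost every $t\in(0,R_1)$. In case (b) they are the inequalities of Sz.-Nagy \cite{Nagy}. In case (a), the first follows from the Steiner formula and the Alexandrov--Fenchel inequalities. For the second, note that $\{d_\Om>t\}+B_t(0)\subset\Om$, and that the $(N-1)$-th root of the perimeter is monotone and superadditive on convex bodies \cite[Chapter 7]{Schneider}.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:hersch}.}
Put $D=\Om\setminus K$ and $\mu=\la_1(A_0)$. Let $U(|x|)$ be the eigenfunction of $A_0$ with $\max U=1$. By the equation, $r^{N-1}|U'|^{p-2}U'$ is strictly decreasing. So there exists $\bar r\in(R_0,R_1)$ such that $U'>0$ on $[R_0,\bar r)$ and $U'<0$ on $(\bar r,R_1]$. On $D$ define
\[
w_{\rm in}=U(\min\{R_0+d_K,\bar r\}),\qquad w_{\rm out}=U(\max\{R_1-d_\Om,\bar r\}),\qquad w=\min\{w_{\rm in},w_{\rm out}\}.
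\]
Then $w\in W_0^{1,p}(D)\setminus\{0\}$. For a function $f$ with values in $[0,1]$, put
\[
F[f]:=|\nabla f|^p+\mu(1-f^p)\ge0.
\]
At almost every point, $F[w]$ equals $F[w_{\rm in}]$ or $F[w_{\rm out}]$. Therefore
\begin{equation}\label{subadd}
F[w]\le F[w_{\rm in}]+F[w_{\rm out}]\quad\text{a.e. in }D.
\end{equation}
The terms on the right vanish a.e.\ where $d_K\ge\bar r-R_0$ and where $d_\Om\ge R_1-\bar r$, respectively. The coarea formula and \eqref{parallel} give
\[
\int_DF[w]\dx\le\gamma_N\int_{R_0}^{R_1}\big(|U'|^p+\mu(1-U^p)\big)r^{N-1}\,{\rm d}r=\mu|A_0|\le\mu|D|.
\]
This means that $\|\nabla w\|_p^p\le\mu\|w\|_p^p$, so $\la_1(D)\le\mu$.

Suppose that $\la_1(D)=\mu$. Then $w$ is an eigenfunction of $D$, and equality holds in \eqref{subadd}. Near $K$ we have $w=U(R_0+d_K)$ and $\nabla w\ne0$. So $d_K$ is smooth there by Proposition \ref{prop:known}(v). Comparing the equations for $w$ and $U$, we find
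\[
\Delta d_K=\frac{N-1}{R_0+d_K}.
\]
For small $t>0$, the closed connected hypersurface $\{d_K=t\}$ thus has constant mean curvature $1/(R_0+t)$. By Alexandrov's theorem it is a sphere, and hence $K=\overline{B_{R_0}(z)}$ for some $z$.

Equality in \eqref{subadd} forces the open sets $D\cap\{d_K<\bar r-R_0\}$ and $D\cap\{d_\Om<R_1-\bar r\}$ to be disjoint. It follows that $d_\Om\ge R_1-\bar r$ on the connected set $B_{\bar r}(z)\setminus K$, so $B_{R_1}(z)\subset\Om$. On the other hand, $|\Om|\le|B_{R_1}(z)|$ by the isoperimetric inequality. Therefore $\Om=B_{R_1}(z)$.
\qed

\end{document}
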